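\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\romannum}{\renewcommand{\labelenumi}{\textnormal{(\roman{enumi}).}}}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathbb K}
\newcommand\A{\mathcal A_\Omega}
\newcommand\B{\mathcal B}
\newcommand\cP{\mathcal P}
\newcommand\Co{\mathcal C_0}
\newcommand\eps{\varepsilon}
\newcommand\sle{\leqslant}
\newcommand\sge{\geqslant}
\newcommand\Span[1]{\langle#1\rangle}
\DeclareMathOperator\ri{ri}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\id{id}
\DeclareMathOperator\dist{dist}

\begin{document}

\begin{frontmatter}
\title{Index Maps for Wiener--Hopf Operators\\ on Arbitrary Convex Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the index maps of the Wiener--Hopf C$^*$-algebra of a convex cone in topological terms, without the assumptions of facial compactness and local smoothness made by Alldridge and Johansen. A Gaussian average of metric projections maps the unit space of the underlying action groupoid onto the dual cone. It is a homeomorphism exactly when the faces of the dual cone form a closed set. In that case the index maps are, up to Thom isomorphisms, the coboundary maps of the skeleta of the dual cone. The algebra is $KK$-contractible for these cones and for all homogeneous cones. In general, however, the facial structure does not determine the $K$-theory: every pair of countable Abelian groups occurs for a four-dimensional cone with one fixed facial structure.
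\end{abstract}
\end{frontmatter}

\section{Introduction}

Fix a Euclidean vector space $X$ of dimension $n\sge1$ and a closed convex cone $\Omega\subset X$ which is pointed and has interior points. Compressing convolution by $f\in L^1(X)$ to $L^2(\Omega)$ gives the Wiener--Hopf operator $W_f$, and these operators generate the Wiener--Hopf algebra $\A$. For the half-line, $\A$ is an extension of $\Co(\R)$ by the compact operators $\K$. The class $\mathbf y\in KK^1(\Co(\R),\C)$ of this extension encodes the classical expression of the Fredholm index as a winding number.

In several variables, the extension gives way to a composition series, and the Fredholm index to a sequence of index maps between its subquotients. Muhly and Renault \cite{MR} found the composition series for polyhedral and symmetric cones, and Upmeier \cite{Up} computed the index maps in the symmetric case. The most general index theorem known to us is due to Alldridge and Johansen \cite{AJ1,AJ2}. It requires the dual cone $\Omega^*$ to be \emph{facially compact}, meaning that the faces of each dimension form a compact set, and \emph{locally smooth}, a uniqueness condition on supporting hyperplanes. The $K$-theory of $\A$ was later shown to vanish for polyhedral cones by Alldridge \cite{Al} and for symmetric cones by Sundar \cite{Su}.

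Both hypotheses exclude simple examples. Local smoothness fails for the cone over a plane lens with two corners. Facial compactness fails for the cone over a plane convex body with infinitely many edges, and also for some homogeneous cones (Remark \ref{vinberg}). In this paper, we treat all cones, and determine for which of them the faces describe the composition series.

We first set up the composition series. Let $Z$ be the closure of $\{x-\Omega\mid x\in X\}$ in the space of non-void closed subsets of $X$, with the Fell topology. The group $X$ acts on $Z$ by $x\cdot A=A-x$, and $\A$ is Morita equivalent to $\Co(Z)\rtimes X$. For $A\in Z$, let $D(A)\subset\Omega^*$ be the closure of the cone of linear forms which are bounded above on $A$. Let $0=n_0<\dots<n_d=n$ be the values taken by $\dim D(A)$, and put
\[
Z_j=\{A\in Z\mid\dim D(A)=n_{d-j}\}\ .
\]
The open invariant sets $Z_0\cup\dots\cup Z_{j-1}$ define ideals
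\[
0=I_0\subset I_1=\K\subset\dots\subset I_{d+1}=\A\ .
\]
We write $\B_j=I_{j+1}/I_j$. For $1\sle j\sle d$, the \emph{index map} $\partial_j\in KK^1(\B_j,\B_{j-1})$ is the class of the extension $I_{j+1}/I_{j-1}$. For facially compact $\Omega^*$, these are the objects studied in \cite{AJ1,AJ2}.

Next, we describe the topological side. If a locally compact space is the disjoint union of a closed set $W''$ and an open set $W'$, then
\[
\delta(W'',W')\in KK^1\bigl(\Co(W''\times X),\Co(W'\times X)\bigr)
\]
denotes the class of the corresponding commutative extension. Let $T_j$ be the closure of the union of the faces of $\Omega^*$ of dimension $\sle n_{d-j}$, let $T_{d+1}=\varnothing$, and put $S_j=T_j\setminus T_{j+1}$. The two sides are linked by the \emph{moment map}
\[
\Phi:Z\to\Omega^*\ ,\qquad\Phi(A)=\int_X\bigl(z-\pi_A(z)\bigr)\,d\gamma(z)\ ,
\]
where $\pi_A$ is the nearest point projection and $\gamma$ the standard Gaussian measure.

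We call $\Omega^*$ \emph{stable} if its faces form a closed set (for the terminology, cf.~\cite{Pa}). Facially compact cones are stable, and so are all cones of dimension $\sle3$. For stable $\Omega^*$, let $P_j$ be the locally compact space of faces of dimension $n_{d-j}$. Let $V_j$ and $\Sigma_j$ be the vector bundles over $P_j$ whose fibres at $F$ are the span $\Span F$ and $F^\perp$, respectively. We shall see that $S_j$ is then the union of the relative interiors of the faces in $P_j$, and that $\Phi$ induces a homeomorphism $V_j\cong S_j$. Hence $S_j\times X\cong(V_j\otimes\C)\oplus\Sigma_j$ is a complex vector bundle over $\Sigma_j$, with a Thom class $\vartheta_j\in KK(\Co(\Sigma_j),\Co(S_j\times X))$.

\begin{thm}\label{main}
Let $\Omega$ be any pointed, solid, closed convex cone.
\begin{enumerate}\romannum
\item The algebras $\B_j$ are liminal. There are canonical $KK$ equivalences $\theta_j\in KK(\Co(Z_j\times X),\B_j)$, and
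\[
\partial_j=\theta_j^{-1}\otimes\delta(Z_j,Z_{j-1})\otimes\theta_{j-1}\ .
\]
\item The map $\Phi$ is proper and sends $Z_j\cup\dots\cup Z_d$ onto $T_j$. The pullbacks $\mu_j\in KK(\Co(S_j\times X),\B_j)$ of the $\theta_j$ along $\Phi$ satisfy
\[
\mu_j\otimes\partial_j=\delta(S_j,S_{j-1})\otimes\mu_{j-1}\ .
\]
\item The map $\Phi$ is a homeomorphism if and only if $\Omega^*$ is stable. In this case, $\B_j$ is Morita equivalent to $\Co(\Sigma_j)$, and under these equivalences,
\[
\partial_j=\vartheta_j\otimes\delta(S_j,S_{j-1})\otimes\vartheta_{j-1}^{-1}\ .
\]
\end{enumerate}
\end{thm}

For a polyhedral cone, the $S_j$ are finite unions of open cells, and (iii) recovers the description of $\partial_j$ as a cellular differential in \cite{Al}. For a case not covered before, let $\Omega^*$ be the cone over a plane convex body with infinitely many edges. Then $\partial_2$ takes a locally constant integer-valued function on the set of extreme points to the family of its increments across the edges.

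If $\Omega^*$ is facially compact, the formula can be given the shape it has in \cite{AJ2}, whose notation we follow. Let $\cP_j=\{(E,F)\in P_{j-1}\times P_j\mid E\supset F\}$, with projections $\xi$ to $P_{j-1}$ and $\eta$ to $P_j$. In Section \ref{sec-fc}, we define vector bundles $T\cP_j$ and $N_j$ over $\cP_j$ with
\[
T\cP_j\oplus N_j=\xi^*V_{j-1}\ ,\qquad\eta^*\Sigma_j=(T\cP_j\oplus\xi^*\Sigma_{j-1})\times\R\ ,
\]
and an open embedding $N_j\to S_{j-1}$ which serves as a tubular neighbourhood. No differentiability is involved. The recipe of Atiyah and Singer \cite{AS} turns these data into a topological family index
\[
\tau_j\in KK\bigl(\Co(T\cP_j\oplus\xi^*\Sigma_{j-1}),\Co(\Sigma_{j-1})\bigr)\ .
\]

\begin{thm}\label{fc}
If $\Omega^*$ is facially compact, then $\partial_j=\pmb\eta^*[\mathbf y\otimes\tau_j]$, where $\pmb\eta$ is induced by the proper map $\eta^*\Sigma_j\to\Sigma_j$.
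\end{thm}

Compared to \cite{AJ2}, local smoothness has been dropped, and the class $\partial_j$ is no longer restricted to the part of $\Sigma_{j-1}$ over $\xi(\cP_j)$.

One might hope that the faces govern the index theory of every cone, and in particular that $\A$ is always $KK$-contractible. This fails as soon as $n=4$.

\begin{thm}\label{kth}\
\begin{enumerate}\romannum
\item For every cone, the inclusion $\K\subset\A$ is zero in $KK$. Hence the Fredholm index $K_1(\A/\K)\to\Z$ is onto, with kernel $K_1(\A)$.
\item If $\Omega^*$ is stable, or if $\Omega$ is homogeneous, then $\A$ is $KK$-contractible.
\item For any countable Abelian groups $G_0$ and $G_1$, there is a cone $\Omega\subset\R^4$ with $K_i(\A)\cong G_i$ for $i=0,1$. These cones can be chosen so that any two of the dual cones are related by a homeomorphism which maps faces onto faces and is linear on each proper face.
\end{enumerate}
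\end{thm}

Thus the space $Z$ in Theorem \ref{main}~(i) cannot in general be replaced by the facial structure of $\Omega^*$.

Our strategy is to make the problem commutative and then to study $Z$. The first step uses Connes's Thom isomorphism \cite{Co1,FS}, in the deformation form of \cite{Co2,ENN}. Renault and Sundar \cite{RS,Su} applied this isomorphism to the $K$-groups of $\A$, and the formula in Theorem \ref{main}~(i) is a formal consequence of its naturality. The work lies in the second step. Nica \cite{Ni} showed that $Z$ contains the translates of $-F^*$ for all faces $F$, and that in dimension four it may contain other sets. By \cite{AJ1}, other sets occur if $\Omega^*$ is not stable, and do not if it is facially compact. In the language of horofunctions, Walsh \cite{Wa} proved that stability is the exact criterion, and our argument gives a pointwise form of his theorem. For polytopes, a moment map of toric type was used by Ji and Schilling \cite{JS}. To our knowledge, the map $\Phi$, the contraction for homogeneous cones, and the cones of Theorem \ref{kth}~(iii) are new.

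Sections 2 and 3 provide the tools, from convex geometry and from $KK$ theory, respectively. Section 4 contains the proof of Theorem \ref{kth} and an application to horofunction compactifications. The index formulae are proved in Section 5.

\section{The Moment Map}

\subsection{Preliminaries}\label{prelim}

We write $(\cdot|\cdot)$ for the inner product and $\ri$ for the relative interior. Faces need not be exposed. For $y\in\Omega^*$, let $F_y$ be the face with $y\in\ri F_y$. It contains every convex subset of $\Omega^*$ which has $y$ in its relative interior. The closed subsets of $X$ form a compact metrisable space, whose convergence is that of Painlev\'e and Kuratowski, and $C\mapsto C^*$ is continuous on closed convex cones \cite[11.35]{RW}.

Each $A\in Z$ is convex and satisfies $A-\Omega=A$. Its recession cone is $-D(A)^*$, and its isotropy group is $D(A)^\perp$. For a closed convex cone $F$, we have $D(x-F^*)=F$.

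The map $\nu_A=\id-\pi_A$ is the gradient of $\frac12\dist(\cdot,A)^2$, and
\begin{equation}\label{firm}
\|\nu_A(z)-\nu_A(z')\|^2\sle\bigl(\nu_A(z)-\nu_A(z')\bigm|z-z'\bigr)\ .
\end{equation}
Its values are the outer normals of $A$. They lie in $D(A)$ and include all points of $\ri D(A)$ \cite[Theorem 23.4]{Ro}. If $A_k\to A$ in $Z$, then $\nu_{A_k}\to\nu_A$ pointwise \cite[4.9]{RW}. Thus every point of $D(A)$ is a limit of points of $D(A_k)$. In particular, $\dim D$ is lower semicontinuous.

The following lemma is essentially Nica's \cite{Ni}.

\begin{lem}\label{nica}
If $N$ is a limit of faces of $\Omega^*$ and $G$ is a face of $N$, then $-G^*\in Z$.
\end{lem}

\begin{pf}
Let $C$ be a closed convex cone with $-C^*\in Z$, and let $u\in C^*$. As $t\to\infty$, the sets $tu-C^*$ increase, with limit $-(C\cap u^\perp)^*$. Every face $G$ of $C$ is reached from $C$ by finitely many steps $C\mapsto C\cap u^\perp$, so $-G^*\in Z$. Apply this to $C=\Omega^*$, pass to the limit, and then apply it to $C=N$.
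\end{pf}

\subsection{The Moment Map on an Orbit}

\begin{prop}\label{moment}
The map $\Phi$ is continuous and proper. For every $A\in Z$, the map $x\mapsto\Phi(A-x)$ is a homeomorphism of $\Span{D(A)}$ onto $\ri D(A)$. Thus $\Phi$ maps the orbit of $A$ bijectively onto $\ri D(A)$.
\end{prop}

\begin{pf}
By (\ref{firm}), $\|\nu_A(z)-\nu_A(0)\|\sle\|z\|$. Continuity follows by dominated convergence. Moreover, $\|\Phi(A)\|\sge\dist(0,A)-\sqrt n$. Since the elements of $Z$ which meet a given closed ball form a compact set, $\Phi$ is proper.

Put $\psi_0=\frac12\dist(\cdot,A)^2$ and $\psi(x)=\int\psi_0(x+z)\,d\gamma(z)$. These are differentiable convex functions, invariant under $D(A)^\perp$, and $\nabla\psi(x)=\Phi(A-x)$. By (\ref{firm}),
\begin{equation}\label{mono}
\bigl(\nabla\psi(x+v)-\nabla\psi(x)\bigm|v\bigr)\sge\int\|\nu_A(x+v+z)-\nu_A(x+z)\|^2\,d\gamma(z)\ .
\end{equation}
If the right hand side vanishes, then $\nu_A$ is $v$-periodic. So is its zero set $A$, whence $v\in D(A)^\perp$. Therefore, $\psi$ is strictly convex on $\Span{D(A)}$. By \cite[Theorem 26.5]{Ro}, $\nabla\psi$ is a homeomorphism of $\Span{D(A)}$ onto the relative interior of the domain of the conjugate function $\psi^*$.

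Since $\psi_0$ is convex with $1$-Lipschitz gradient, $\psi_0\sle\psi\sle\psi_0+\frac n2$. Hence $\psi^*$ has the same domain as $\psi_0^*(y)=\sup_{a\in A}(a|y)+\frac12\|y\|^2$. This domain is convex and has closure $D(A)$.
\end{pf}

\subsection{The Fibres of the Moment Map}

\begin{defn}
A point $y\in\Omega^*$ is \emph{stable} if every limit of faces which contains $y$ also contains $F_y$.
\end{defn}

\begin{lem}\label{normal}
Let $A\in Z$ and $y\in\ri D(A)$. There exist $a\in A$ and a limit $N$ of faces of $\Omega^*$ such that $y\in N\subset D(A)$ and $A\subset a-N^*$.
\end{lem}

\begin{pf}
Choose $a\in A$ at which $y$ is an outer normal, so that $\pi_A(a+y)=a$. Let $A_k=x_k-\Omega\to A$. Then $a_k=\pi_{A_k}(a+y)\to a$. The cone of outer normals of $A_k$ at $a_k$ is the face $N_k=\Omega^*\cap(x_k-a_k)^\perp$, and it contains $a+y-a_k$. Along a subsequence, $N_k$ converges to a cone $N$, and $y\in N$. The inequalities $(A_k-a_k|N_k)\sle0$ pass to the limit and give $(A-a|N)\sle0$. Both inclusions follow.
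\end{pf}

\begin{prop}\label{fibres}\
\begin{enumerate}\romannum
\item For every $l$, the image of $\{A\in Z\mid\dim D(A)\sle l\}$ under $\Phi$ is the closure of the union of the faces of dimension $\sle l$.
\item The fibre $\Phi^{-1}(y)$ contains a translate of $-F_y^*$. It has no other element if and only if $y$ is stable.
\item If $\dim F_y\sle1$ or $\dim F_y\sge n-1$, then $y$ is stable.
\end{enumerate}
\end{prop}

\begin{pf}
(i). The image is closed because $\Phi$ is proper. It contains all faces of dimension $\sle l$, by Lemma \ref{nica} and Proposition \ref{moment}. Conversely, let $y=\Phi(A)$ with $\dim D(A)\sle l$. Take $N=\lim N_k$ as in Lemma \ref{normal}, and $y_k\in N_k$ with $y_k\to y$. The closed convex set $N_k\cap(y_k+N^\perp)$ contains no line, so it has an extreme point $w_k$. By extremality, $\Span{F_{w_k}}\cap N^\perp=0$, so $\dim F_{w_k}\sle\dim N\sle l$. The sequence $(w_k)$ is bounded, for otherwise $w_k/\|w_k\|$ would cluster at a unit vector in $N\cap N^\perp$. Its cluster points lie in $N\cap(y+N^\perp)=\{y\}$. Hence $w_k\to y$.

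(ii). The first statement follows from Lemma \ref{nica} and Proposition \ref{moment}. Let $y=\Phi(A)$ be stable, and take $a$ and $N$ as in Lemma \ref{normal}. Then $N\subset D(A)\subset F_y\subset N$, so these cones coincide. Since the recession cone of $A$ is $-N^*$, we obtain $A=a-F_y^*$. As $\Phi$ is injective on orbits, the fibre is a point.

If $y$ is not stable, some limit $N$ of faces contains $y$ but not $F_y$. Let $G$ be the face of $N$ with $y\in\ri G$. Then $G\neq F_y$, and the orbit of $-G^*\in Z$ also meets $\Phi^{-1}(y)$.

(iii). If $\dim F_y\sle1$, then every closed cone containing $y$ contains $F_y$. If $\dim F_y\sge n-1$, then all points of $\Omega^*$ near $y$ lie in $\ri F_y$ or in the interior of $\Omega^*$. So every face which comes close to $y$ contains $F_y$.
\end{pf}

\begin{cor}\label{stable}
The following are equivalent: $\Omega^*$ is stable; all points of $\Omega^*$ are stable; $\Phi$ is a homeomorphism; $Z$ consists of the sets $x-F^*$ with $x\in X$ and $F$ a face of $\Omega^*$. These conditions hold if $n\sle3$.
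\end{cor}

\begin{pf}
If every limit of faces is a face, then all points are stable. Conversely, let $N$ be a limit of faces, and let $y\in\ri N$ be stable. Then $N\subset F_y\subset N$, so $N$ is a face. The rest follows from Propositions \ref{moment} and \ref{fibres}, since a proper continuous bijection of locally compact spaces is a homeomorphism.
\end{pf}

\section{Deformation and Naturality}

\subsection{The Composition Series}

The closure $\overline\Omega$ of $\{x-\Omega\mid x\in\Omega\}$ is the compact set $\{A\in Z\mid0\in A\}$. Indeed, if $x_k-\Omega\to A\ni0$, there are $a_k\in x_k-\Omega$ with $a_k\to0$, and we may replace $x_k$ by $x_k-a_k\in\Omega$.

We use two known facts, both recalled in \cite[Section 2.1]{AJ1}. First, for every cone, $\A$ is isomorphic to the C$^*$-algebra of the groupoid $(Z\rtimes X)|\overline\Omega$ \cite{MR,Ni,HN}. Second, this groupoid is equivalent to $Z\rtimes X$ in the sense of \cite{MRW}. The resulting Morita equivalence matches the ideals defined by open invariant sets, and hence the extension classes. We may therefore replace $\A$ by $\Co(Z)\rtimes X$, and $\B_j$ by $\Co(Z_j)\rtimes X$. All these algebras are separable and nuclear, so all our extensions are semi-split.

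\begin{prop}\label{liminal}
The algebras $\B_j$ are liminal. The stratum $Z_0$ is the orbit of $-\Omega$, and $\Phi$ maps it homeomorphically onto the interior of $\Omega^*$. In particular, $I_1=\K$.
\end{prop}

\begin{pf}
A second countable action of an Abelian group with closed orbits has a liminal crossed product \cite{Wi}. So suppose that $A-x_k\to A'$ in $Z_j$, where $x_k\in\Span{D(A)}$. Then $D(A')\subset D(A)$, and the dimensions agree. Hence $\Phi(A')\in\ri D(A')\subset\ri D(A)$. By Proposition \ref{moment}, $(x_k)$ converges, so $A'$ lies in the orbit of $A$.

If $A\in Z_0$, then $\Phi(A)$ is an interior point of $\Omega^*$. By Proposition \ref{fibres}, $A$ is a translate of $-\Omega$. The corresponding part of $(Z\rtimes X)|\overline\Omega$ is the pair groupoid of $\Omega$, whose C$^*$-algebra is $\K$.
\end{pf}

\subsection{The Deformation Class of an Action}

Let $W$ be a second countable locally compact $X$-space. Let $X$ act on $W\times[0,1]$ by $x\cdot(w,t)=((tx)\cdot w,t)$, and put $\mathbb T(W)=\Co(W\times[0,1])\rtimes X$. After Fourier transform at $t=0$, the evaluations at the end points are $*$-morphisms
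\[
\ev_0:\mathbb T(W)\to\Co(W\times X)\ ,\qquad\ev_1:\mathbb T(W)\to\Co(W)\rtimes X\ .
\]

\begin{prop}\label{theta}
Both evaluations are $KK$ equivalences. The equivalences $\theta_W=[\ev_0]^{-1}\otimes[\ev_1]$ commute with the inclusion of an open invariant set $W'\subset W$. If $W''=W\setminus W'$ and $\partial$ is the class of the extension of $\Co(W'')\rtimes X$ by $\Co(W')\rtimes X$, then
\[
\theta_{W''}\otimes\partial=\delta(W'',W')\otimes\theta_{W'}\ .
\]
\end{prop}

\begin{pf}
Rescaling $x$ by $t$ identifies $\ker\ev_0$ with the contractible algebra $\Co((0,1])\otimes(\Co(W)\rtimes X)$. The kernel of $\ev_1$ is $\Co(W\times[0,1))\rtimes X$. By Connes's Thom isomorphism \cite{Co1,FS}, a crossed product by $X$ is $KK$-equivalent to the $n$-fold suspension of the coefficient algebra. So this kernel is $KK$-contractible as well, which proves the first statement.

Both evaluations are morphisms of extensions, defined on the extension of $\mathbb T(W'')$ by $\mathbb T(W')$. The other statements follow from the naturality of extension classes.
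\end{pf}

We need one more known result, the index theorem for the fibres of a vector bundle. Let $V\to M$ be a Euclidean vector bundle over a second countable locally compact space. Let $V$ act fibrewise on $V\times[0,1]$ by $v'\cdot(v,t)=(v+tv',t)$. The action groupoid is the fibrewise tangent groupoid of $V$. Its C$^*$-algebra has an evaluation $\ev_0$ onto $\Co(V\oplus V)=\Co(V\otimes\C)$, and an evaluation $\ev_1$ onto the compact operators of the Hilbert $\Co(M)$-module $L^2(V)$.

\begin{thm}[{\cite[Section 6]{DLN}}]\label{thom}
The class
\[
[\ev_0]^{-1}\otimes[\ev_1]\otimes[L^2(V)]\in KK\bigl(\Co(V\otimes\C),\Co(M)\bigr)
\]
is the inverse of the Thom class of $V\otimes\C$.
\end{thm}

We fix the sign in the Fourier transform so that this holds for the identification $(v,v')\mapsto v+iv'$. The same sign is used in the definition of $\mathbf y$.

\section{The $K$-Theory of the Wiener--Hopf Algebra}

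\subsection{General Cones and Stable Cones}\label{general}

\begin{pf*}{PROOF of Theorem \ref{kth} (i), and of (ii) for stable cones.}
The cone $\Omega^*$ is homeomorphic to a closed half-space, so $\Co(\Omega^*)$ is contractible. By Proposition \ref{liminal}, the inclusion $\Co(Z_0)\to\Co(Z)$ factors through $\Phi^*:\Co(\Omega^*)\to\Co(Z)$, so it is null-homotopic. By Proposition \ref{theta}, the inclusion $\K\subset\A$ is zero in $KK$. The six-term sequence gives the rest of (i). If $\Omega^*$ is stable, then $Z\cong\Omega^*$, and $\theta_Z$ shows that $\A$ is $KK$-contractible.
\end{pf*}

For the remaining cases, we describe $Z$ by functions. Choose a unit vector $e$ in the interior of $\Omega$, and write $X=\R\times e^\perp$. Then $\Omega^*$ is the cone over $\{1\}\times L$ for a convex body $L\subset e^\perp$. Let $h$ be the support function of $L$. For a function $f$ on $e^\perp$, put
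\[
A_f=\{(s,q)\mid s+f(q)\sle0\}\ ,
\]
so that $-\Omega=A_h$. The functions $h(\cdot+q)-s$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, $f\mapsto A_f$ is a homeomorphism of their closure $\mathcal H$, for locally uniform convergence, onto $Z\setminus\{X\}$. The outer normals of $A_f$ are the non-negative multiples of the vectors $(1,y)$, where $y$ is a subgradient of $f$.

The function $\varrho(A)=\sup\{r\mid re\in A\}$ is continuous from $Z$ to $(-\infty,\infty]$, with $\varrho(A_f)=-f(0)$ and $\varrho(X)=\infty$. It is positive exactly when $0$ is an interior point of $A$. The set $H=\{\varrho=0\}$ is compact, and $\overline\Omega=\{\varrho\sge0\}$ is the cone over $H$ with apex $X$. Since $\{\varrho\sle0\}\cong H\times(-\infty,0]$, the inclusion
\begin{equation}\label{interior}
\Co(\overline\Omega\setminus H)\to\Co(Z)
\end{equation}
is a $KK$ equivalence; compare \cite{RS,Su}. Consequently,
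\begin{equation}\label{kH}
K_i(\A)\cong K^{i+n}(Z)\cong\widetilde K^{i+n+1}(H)\ .
\end{equation}

\subsection{Siegel Cones and Homogeneous Cones}

We call $\Omega$ a \emph{Siegel cone} if there are linear coordinates $X=\R\times U\times V$ in which its interior is
\[
\{(t,u,v)\mid t>0\,,\ v-t^{-1}B(u)\in\Lambda\}\ .
\]
Here $\Lambda\subset V$ is an open convex cone, and $B:U\to V$ is a quadratic map with $B(u)\in\overline\Lambda\setminus0$ for $u\neq0$. The spaces $U$ and $V$ may be zero. Every homogeneous cone is a Siegel cone \cite{Vi,Rot}. So the next proposition, in which $\Lambda$ need not be homogeneous, completes the proof of Theorem \ref{kth}~(ii).

\begin{prop}\label{siegel}
If $\Omega$ is a Siegel cone, then $\A$ is $KK$-contractible.
\end{prop}

\begin{pf}
For $s\in\R$, let $X_s=\{1+st>0\}$ and
\[
\varphi_s(t,u,v)=\Bigl(\frac t{1+st}\,,\,\frac u{1+st}\,,\,v-\frac{sB(u)}{1+st}\Bigr)\ .
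\]
This is modelled on the map $x\mapsto(x^{-1}+sc)^{-1}$ of positive matrices, with $c$ a projection of rank one. It is a homeomorphism $X_s\to X_{-s}$ which fixes $0$ and has inverse $\varphi_{-s}$.

We claim that $\varphi_s$ preserves the order defined by $\Omega$. Take $x=(t,u,v)$ and $x'=(t',u',v')$ in $X_s$, and put $a=1+st$ and $a'=1+st'$. The first coordinate of $\varphi_s(x)-\varphi_s(x')$ is $(t-t')/(aa')$. If $t>t'$, the value of $v-t^{-1}B(u)$ on this difference is
\[
v-v'-\frac{sB(u)}a+\frac{sB(u')}{a'}-\frac{B(a'u-au')}{aa'(t-t')}=v-v'-\frac{B(u-u')}{t-t'}\ ,
\]
as one sees by expanding and using $a-a'=s(t-t')$. So if $x-x'$ is interior to $\Omega$, then so is $\varphi_s(x)-\varphi_s(x')$. By continuity, the claim follows.

Applying the claim to $\pm s$, we find for $s\sge0$ and $x\in\Omega$ that $\varphi_s(x)\in\Omega$ and
\[
\varphi_s\bigl((x-\Omega)\cap X_s\bigr)=\varphi_s(x)-\Omega\subset X_{-s}\ .
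\]
Let $s_k\to s$ in $[0,\infty)$, let $x_k\in\Omega$, and suppose that $x_k-\Omega\to A$. Let $A'\in\overline\Omega$ be a cluster point of $\varphi_{s_k}(x_k)-\Omega$. Since $\varphi_{\pm s}(x)$ is jointly continuous in $(s,x)$, we have
\[
A'\cap X_{-s}=\varphi_s(A\cap X_s)\ .
\]
The set $A'$ is convex, contains $0$, and lies in $\{st\sle1\}$. It is therefore the closure $\Psi_s(A)$ of $\varphi_s(A\cap X_s)$. This shows that $(s,x-\Omega)\mapsto\varphi_s(x)-\Omega$ extends to a continuous map $\Psi:[0,\infty)\times\overline\Omega\to\overline\Omega$.

Clearly, $\Psi_0=\id$. Since $\varphi_s$ is a local homeomorphism fixing $0$, we have $\Psi_s(H)\subset H$. Since $\Psi_s(A)\subset\{st\sle1\}$ and $t(e)>0$, the functions $\varrho\circ\Psi_s$ tend to $0$ uniformly as $s\to\infty$. Hence $f\mapsto f\circ\Psi_s$ contracts $\Co(\overline\Omega\setminus H)$. Now use (\ref{interior}) and $\theta_Z$.
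\end{pf}

\begin{rem}\label{vinberg}
Homogeneous cones need not be stable. Vinberg's homogeneous cone consists of the $(t,u_1,u_2,v_1,v_2)$ with $t,v_i\sge0$ and $tv_i\sge u_i^2$. The rays through $(\eps^2,\eps,\eps,1,1)$, $\eps>0$, are extreme, but their limit as $\eps\to0$ is not.
\end{rem}

\subsection{A Family of Four-Dimensional Cones}

Let $Q\subset\mathcal C[-1,1]$ be the set of functions
\[
g(z)=(1-z^2)\Bigl(1+\sum_{k\sge1}\frac{a_kz^k}{2^{k+1}(k+2)^2}\Bigr)\ ,\qquad|a_k|\sle1\ .
\]
It is convex and homeomorphic to the Hilbert cube. Every $g\in Q$ satisfies $g(\pm1)=0$, $g(0)=1$, and $g''\sle-1$.

Consider a map $\alpha\mapsto g_\alpha$ from $(\R/2\pi\Z)\setminus\{0,\pi\}$ to $Q$. We call it \emph{admissible} if it is of class $\mathcal C^2$ as a map to $\mathcal C[-1,1]$, and if $\sin\alpha\cdot\partial_\alpha g_\alpha$ and $\sin^2\alpha\cdot\partial_\alpha^2g_\alpha$ are bounded. Let $C_+$ and $C_-$ be its sets of cluster values at $0$ and $\pi$, respectively. Extend the map by choosing any $g_0\in C_+$ and $g_\pi\in C_-$. For $u=r(\cos\alpha,\sin\alpha)\in\R^2$ and $|z|\sle1$, put
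\[
\sigma(u,z)=r\,p(\alpha,z)\ ,\qquad p(\alpha,z)=1+\eps\sin^2\alpha\cdot g_\alpha(z)\ .
\]
By admissibility, $p$ is $\mathcal C^1$ in $\alpha$, with $\partial_\alpha p=O(\eps|\sin\alpha|)$, and $\partial_\alpha^2p=O(\eps)$ away from $0$ and $\pi$. Fix $\eps>0$ so small that $p+\partial_\alpha^2p>0$. Then $\sigma(\cdot,z)$ is convex and differentiable away from $0$, and
\begin{equation}\label{grad}
\nabla_u\sigma(u,z)\to(1,0)\quad\text{as }\alpha\to0\,,\text{ uniformly in }z\ .
\end{equation}
Let $L_z\subset\R^2$ be the convex body with support function $\sigma(\cdot,z)$. Since $\sigma$ is continuous, and concave in $z$, the set
\[
L=\{(w,z)\mid|z|\sle1\,,\ w\in L_z\}\subset\R^3
\]
is a convex body. Its support function is $h(u,b)=\max_{|z|\sle1}(bz+\sigma(u,z))$. We let $\Omega\subset\R^4$ be the cone whose dual has the base $\{1\}\times L$.

\begin{lem}\label{faces}
The proper faces of $L$ of positive dimension are the unit discs at the heights $z=\pm1$ and the two edges $E_\pm=\{(\pm1,0)\}\times[-1,1]$. Any two of the bodies $L$ are related by a homeomorphism which is the identity on these faces.
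\end{lem}

\begin{pf}
Consider the face exposed by $(u,b)\neq0$. If $u=0$, it is one of the discs. If $u\neq0$ and $\sin\alpha=0$, it is $E_\pm$ or an end point of $E_\pm$. Otherwise, $bz+\sigma(u,z)$ is strictly concave in $z$ and has a unique maximum point. The face is then the single point $(\nabla_u\sigma(u,z),z)$. Every proper face lies in a proper exposed face, so the first statement follows. For the second, rescale each slice $L_z$ radially.
\end{pf}

Let $\Gamma_\pm=\{cg\mid c\sge0\,,\,g\in C_\pm\}\subset\mathcal C[-1,1]$. Because $g(0)=1$, this is the open cone over $C_\pm$, so $K^i(\Gamma_\pm)\cong\widetilde K^{i+1}(C_\pm)$. For $s,\beta\in\R$ and $\omega\in\R_{\sge0}\cdot Q$, define the convex function
\[
\zeta[s,\beta,\omega](b)=s+\max_{|z|\sle1}\bigl((b+\beta)z+\omega(z)\bigr)\ .
\]
Its conjugate is $-s-\beta z-\omega(z)$ on $[-1,1]$, and $+\infty$ elsewhere. So it is not affine, and since $\omega(\pm1)=0$, it determines $(s,\beta,\omega)$.

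\begin{lem}\label{edge}
The non-affine $f\in\mathcal H$ whose subgradients all lie in $E_+$ are exactly the functions
\[
f(u,b)=u^1+\zeta[s,\beta,\omega](b)\ ,\qquad(s,\beta,\omega)\in\R^2\times\Gamma_+\ ,
\]
where $u^1$ is the first coordinate of $u$. This parametrisation is a homeomorphism. The same holds for $E_-$, with $-u^1$ and $\Gamma_-$.
\end{lem}

\begin{pf}
We begin with an observation. Suppose that $\zeta[s_k,\beta_k,c_kg_k]\to\zeta$ locally uniformly, where $c_k\sge0$ and $g_k\in Q$. We claim that \emph{if $\zeta$ is not affine, then $(s_k,\beta_k,c_k)$ is bounded.} It suffices to bound $(\beta_k,c_k)$. If this sequence is unbounded, pass to a subsequence along which its norm tends to infinity, its direction converges to a unit vector $(\beta,c)$, and $g_k\to g\in Q$. The function $\beta z+cg(z)$ has a unique maximum point $z_*$ on $[-1,1]$. For each $b$, the maximum points of $(b+\beta_k)z+c_kg_k(z)$ therefore converge to $z_*$. They are subgradients at $b$, so $z_*$ is a subgradient of $\zeta$ everywhere, and $\zeta$ is affine. This proves the claim.

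Now let $f_k=h(\cdot+(u_k,b_k))-t_k\to f$, where all subgradients of $f$ lie in $E_+$. Let $(r_k,\alpha_k)$ be the polar coordinates of $u_k$. Fix $u\in\R^2$ and choose subgradients $(w_k,z_k)$ of $h$ at $(u+u_k,b_k)$. Their cluster points are subgradients of $f$, so $w_k\to(1,0)$. Moreover,
\[
(w_k|u+u_k)=\sigma(u+u_k,z_k)\sge\|u+u_k\|\ .
\]
If a subsequence of $(u_k)$ had a limit $u_\infty$, the choice $u=(-1,0)-u_\infty$ would contradict this inequality. Hence $r_k\to\infty$, and the choice $u=0$ shows that $\alpha_k\to0$.

Whenever $r_k\to\infty$ and $\alpha_k\to0$, (\ref{grad}) gives $\sigma(u+u_k,z)=\sigma(u_k,z)+u^1+o(1)$, uniformly in $z$ and locally uniformly in $u$. Thus
\begin{equation}\label{asy}
f_k(u,b)=u^1+\zeta[r_k-t_k,b_k,c_kg_{\alpha_k}](b)+o(1)\ ,\qquad c_k=\eps r_k\sin^2\alpha_k\ .
\end{equation}
If $f$ is not affine, the observation lets us pass to convergent parameters. Since the cluster points of $(g_{\alpha_k})$ lie in $C_+$, the function $f$ has the stated form.

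Conversely, let $\omega=cg$ with $g\in C_+$. If $c>0$, choose $0\neq\alpha_k\to0$ with $g_{\alpha_k}\to g$, and put $r_k=c/(\eps\sin^2\alpha_k)$. If $c=0$, put $\alpha_k=0$ and $r_k=k$. With $b_k=\beta$ and $t_k=r_k-s$, (\ref{asy}) shows that $u^1+\zeta[s,\beta,\omega](b)$ belongs to $\mathcal H$.

The parametrisation is continuous and injective. Its inverse is continuous by the observation and the compactness of $C_+$. The case of $E_-$ is symmetric.
\end{pf}

\begin{prop}\label{compute}
For these cones, $K_i(\A)\cong\widetilde K^{i+1}(C_+)\oplus\widetilde K^{i+1}(C_-)$.
\end{prop}

\begin{pf}
Let $\widehat E\subset\Omega^*$ be the union of the cones over $E_+$ and $E_-$, and put $Y=\Phi^{-1}(\widehat E)$. By Lemma \ref{faces} and Proposition \ref{fibres}, $\Phi$ is a homeomorphism of $Z\setminus Y$ onto $\Omega^*\setminus\widehat E$. Comparing the exact sequences of the two pairs gives a Mayer--Vietoris sequence
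\[
\dots\to K^i(\Omega^*)\to K^i(Z)\oplus K^i(\widehat E)\to K^i(Y)\to K^{i+1}(\Omega^*)\to\dots
\]
Since $K^*(\Omega^*)=0$, the group $K^i(Z)$ is isomorphic to the cokernel of $\Phi^*:K^i(\widehat E)\to K^i(Y)$.

Let $J\subset Y$ be the closed subset on which $\dim D\sle1$. It consists of $X$ and of half-spaces. Every point of $E_\pm$ is a limit of extreme points of $L$, so by Lemma \ref{nica}, every half-space with outer normal in $\widehat E$ belongs to $J$. By Proposition \ref{moment}, $\Phi:J\to\widehat E$ is a proper bijection, hence a homeomorphism. So the restriction $K^*(Y)\to K^*(J)$ is split by $\Phi^*$, and the cokernel above is isomorphic to $K^i(Y\setminus J)$.

The cones over $E_\pm$ are faces, and $\Phi(A)\in\ri D(A)$. Thus $A\in Y$ if and only if $D(A)$ lies in one of these faces. By Lemma \ref{edge}, $Y\setminus J$ is the topological sum of $\R^2\times\Gamma_+$ and $\R^2\times\Gamma_-$. Now apply (\ref{kH}) with $n=4$.
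\end{pf}

\begin{pf*}{PROOF of Theorem \ref{kth} (iii).}
There is a second countable locally compact space $W$ with $K^i(W)\cong G_i$ \cite[Section 23.10]{Bl}. The one-point compactification $C$ of $W\times\R$ is compact, connected and metrisable, and $\widetilde K^{i+1}(C)\cong G_i$. Embed $C$ in the Hilbert cube $Q$.

As $C$ is connected, any two of its points are joined by chains in $C$ with arbitrarily small steps. Concatenating finer and finer chains through finer and finer nets, we obtain a sequence $(g^k)_{k\sge0}$ in $C$ with $\|g^{k+1}-g^k\|\to0$ which clusters at every point of $C$. Choose a smooth $\lambda:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Define $\chi:\R\to Q$ by $\chi=g^0$ on $(-\infty,0]$ and
\[
\chi(k+t)=(1-\lambda(t))g^k+\lambda(t)g^{k+1}\qquad(k\sge0\,,\ 0\sle t\sle1)\ .
\]
Then $\chi'$ and $\chi''$ are bounded, and the set of cluster values of $\chi$ at $+\infty$ is $C$. The derivative of $\log|\cot\frac\alpha2|$ is $-1/\sin\alpha$, so $g_\alpha=\chi(\log|\cot\frac\alpha2|)$ is admissible. It has $C_+=C$ and $C_-=\{g^0\}$. Proposition \ref{compute} gives the $K$-groups. The homeomorphisms of Lemma \ref{faces}, extended homogeneously to the cones, have the required properties.
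\end{pf*}

\subsection{Horofunction Compactifications}

Suppose that the function $h$ of Section \ref{general} is a norm, so that $L$ is the dual unit ball. Then $H$, the closure of the set of functions $h(\cdot+q)-h(q)$, is the horofunction compactification of the normed space. Kapovich and Leeb \cite{KL} asked whether it is homeomorphic to $L$ for polyhedral norms. This was confirmed in \cite{JS}, and proved for JB$^*$-triples in \cite{CCL}. For general norms, we obtain the following.

\begin{cor}
If the faces of $L$ form a closed set, then $H$ is homeomorphic to $L$. On the other hand, there is a norm on $\R^3$ for which $H$ is not contractible.
\end{cor}

\begin{pf}
For $A\neq X$, the function $r\mapsto(\Phi(A-re)|e)$ is strictly increasing by (\ref{mono}). It tends to $0$ as $r\to-\infty$, since $A-re\to X$, and to $\infty$ as $r\to\infty$, since $\Phi$ is proper. So the compact set $\Phi^{-1}(\{1\}\times L)$ meets every $\R e$-orbit in $Z\setminus\{X\}$ exactly once, and is therefore homeomorphic to $H$. The first statement now follows from Corollary \ref{stable}.

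For the second, take $g_\alpha(z)=(1-z^2)(1\pm z/36)$, with the sign of $\sin\alpha$. This map is admissible. Since $g_{\alpha+\pi}(-z)=g_\alpha(z)$, we have $L=-L$, so $h$ is a norm. Both sets $C_\pm$ have two points. By Proposition \ref{compute} and (\ref{kH}), $\widetilde K^0(H)\cong K_1(\A)\cong\Z^2$.
\end{pf}

\section{Proof of the Index Formulae}

\subsection{The Strata of a Stable Cone}

In this subsection, $\Omega^*$ is stable. By Corollary \ref{stable}, the $n_j$ are the dimensions of its faces. The set of faces is compact and the dimension is lower semicontinuous on it, so $P_j$ is locally compact. The map $F\mapsto\Span F$ is continuous on $P_j$, because a basis of $\Span F$ contained in $F$ can be approximated in the nearby faces. Thus $V_j$ and $\Sigma_j$ are vector bundles.

\begin{lem}\label{bundle}
The map $V_j\to Z_j:(F,v)\mapsto-v-F^*$ is a homeomorphism.
\end{lem}

\begin{pf}
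It is continuous, and bijective by Corollary \ref{stable}. Suppose that $A_k=-v_k-F_k^*$ converges to $A=-v-F^*$ in $Z_j$. By Section \ref{prelim}, every cluster point of $(F_k)$ is a face which contains $F$ and has dimension $\sle\dim F$. Hence $F_k\to F$.

Let $y\in\ri F$, and choose $z$ with $\nu_A(z)=y$. Then $y_k=\nu_{A_k}(z)\in F_k$ converges to $y$, and
\[
-(v_k|y_k)=(\pi_{A_k}(z)|y_k)\to(\pi_A(z)|y)=-(v|y)\ .
\]
Letting $y$ run through a basis of $\Span F$, we see that $v_k\to v$.
\end{pf}

By Moreau's decomposition, $\nu_{-F^*}=\pi_F$. Therefore
\[
m_F(v):=\Phi(-v-F^*)=\int_X\pi_F(v+z)\,d\gamma(z)\ .
\]
By Proposition \ref{fibres}~(i) and Corollary \ref{stable}, $\Phi$ maps $Z_j$ homeomorphically onto $S_j$. So $(F,v)\mapsto m_F(v)$ is a homeomorphism $V_j\to S_j$ which takes $\Span F$ onto $\ri F$. The identification which defines the Thom class $\vartheta_j$ is
\[
(V_j\otimes\C)\oplus\Sigma_j\to S_j\times X:(F,v+iv',u)\mapsto(m_F(v),v'+u)\ .
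\]

\subsection{Proof of the Main Theorem}

\begin{pf*}{PROOF of Theorem \ref{main}.}
(i). Put $\theta_j=\theta_{Z_j}$. Apply Proposition \ref{liminal}, and Proposition \ref{theta} with $W=Z_{j-1}\cup Z_j$.

(ii). The statements about $\Phi$ are Propositions \ref{moment} and \ref{fibres}~(i). They show that composition with $\Phi$ maps $\Co(T_j)$ to $\Co(Z_j\cup\dots\cup Z_d)$, compatibly with the restrictions from $j$ to $j+1$. Passing to kernels, we obtain $*$-morphisms
\[
\Co(S_j)\to\Co(Z_j)\qquad\text{and}\qquad\Co(S_{j-1}\cup S_j)\to\Co(Z_{j-1}\cup Z_j)\ ,
\]
which form a morphism of extensions. Tensor it with $\Co(X)$, and write $\Phi_j^*:\Co(S_j\times X)\to\Co(Z_j\times X)$ for the resulting maps, so that $\mu_j=[\Phi_j^*]\otimes\theta_j$. Naturality gives
\[
[\Phi_j^*]\otimes\delta(Z_j,Z_{j-1})=\delta(S_j,S_{j-1})\otimes[\Phi_{j-1}^*]\ ,
\]
and the formula follows from (i).

(iii). The first statement is contained in Corollary \ref{stable}. Let $\Omega^*$ be stable, and identify $Z_j$ with $V_j$ by Lemma \ref{bundle}. An element $x\in X$ acts on the fibre $\Span F$ as the translation by its orthogonal projection to $\Span F$. Decompose $X=\Span F\oplus F^\perp$ in each fibre. The action groupoid defining $\mathbb T(Z_j)$ becomes the fibred product over $P_j$ of the group bundle $\Sigma_j$ with the fibrewise tangent groupoid of $V_j$.

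Let $V$ be the pullback of $V_j$ to the total space of $\Sigma_j$. Fourier transform along $F^\perp$ identifies $\mathbb T(Z_j)$ with the C$^*$-algebra of the fibrewise tangent groupoid of $V\to\Sigma_j$, compatibly with both evaluations. At $t=1$, it identifies $\Co(Z_j)\rtimes X$ with the compact operators on $L^2(V)$. This is the asserted Morita equivalence. It is the one defined by the transversal $P_j\subset Z_j$, as in \cite{AJ1}. By Theorem \ref{thom}, it turns $\mu_j$ into $\vartheta_j^{-1}$, and the formula follows from (ii).
\end{pf*}

The same argument applies to any union of consecutive strata. For stable $\Omega^*$, the whole spectral sequence of the filtration $(I_j)$ is therefore isomorphic to that of the skeleta of $\Omega^*$, up to the shift of degree by $n$.

\subsection{Facially Compact Cones}\label{sec-fc}

Assume now that all $P_j$ are compact. Then $\Omega^*$ is stable and $\cP_j$ is compact. The point $b_E=m_E(0)\in\ri E$ depends continuously on $E\in P_{j-1}$. For $(E,F)\in\cP_j$, it does not lie in $\Span F$. Let $e_{EF}$ be the unit vector in the direction of its projection to $F^\perp$. We define vector bundles over $\cP_j$ by their fibres:
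\[
N_j:\ \Span F\oplus\R e_{EF}\ ,\qquad T\cP_j:\ \Span E\cap F^\perp\cap e_{EF}^\perp\ .
\]
Put $R_j=T\cP_j\oplus\xi^*\Sigma_{j-1}=N_j^\perp$. Then $\eta^*\Sigma_j=R_j\times\R$, the last factor being spanned by $e_{EF}$.

In the locally smooth case, the fibrewise tangent space of \cite{AJ2} is the orthogonal complement in $\Span E\cap F^\perp$ of the inner normal to $E$ along $F$. This normal has positive inner product with $e_{EF}$, so the bundle of \cite{AJ2} is isomorphic to our $T\cP_j$.

Let $m:\R\to(0,\infty)$ be the map $m_F$ of the half-line, and define
\[
\kappa:N_j\to S_{j-1}\ ,\qquad\kappa(E,F,v+te_{EF})=m_F(v)+m(t)\,b_E\ .
\]
We show below that $\kappa$ is an open embedding. The space $N_j\times X=(N_j\otimes\C)\oplus R_j$ is a complex vector bundle over $R_j$. Let $\vartheta_N$ be its Thom class, and let $\kappa_!$ be extension by zero along $\kappa\times\id_X$. The topological family index is
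\[
\tau_j=\vartheta_N\otimes[\kappa_!]\otimes\vartheta_{j-1}^{-1}\in KK\bigl(\Co(R_j),\Co(\Sigma_{j-1})\bigr)\ .
\]

\begin{pf*}{PROOF of Theorem \ref{fc}.}
Let $\mathcal E=\{(E,w)\mid E\in P_{j-1}\,,\,w\in E\}$. The projection $q:\mathcal E\to T_{j-1}$ is proper, because $P_{j-1}$ is compact. Over $S_{j-1}$ it is bijective, hence a homeomorphism. The closed set $q^{-1}(T_j)$ consists of the pairs with $w\notin\ri E$. Its open subset $\mathcal S=q^{-1}(S_j)$ is the pullback of $S_j\to P_j$ along $\eta$. Consider the map
\[
q^{-1}(T_j)\times[0,\infty)\to\mathcal E:(E,w,t)\mapsto(E,w+tb_E)\ .
\]
It is bijective: since $E$ is pointed and $b_E\in\ri E$, every line in $\Span E$ parallel to $b_E$ meets the relative boundary of $E$ exactly once. It is proper, since for $e$ interior to $\Omega$ we have $(w+tb_E|e)\sge c\,(\|w\|+t)$ with a constant $c>0$. So it is a homeomorphism. It restricts to an open embedding of $\mathcal S\times[0,\infty)$ into $q^{-1}(S_{j-1}\cup S_j)$ which is the identity on $\mathcal S$. Under the homeomorphism $N_j\cong\mathcal S\times(0,\infty)$ given by $m_F$ and $m$, its restriction to $t>0$ is $\kappa$. In particular, $\kappa$ is an open embedding.

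We thus have two morphisms of extensions,
\[
\Co(S_{j-1}\cup S_j)\longrightarrow\Co\bigl(q^{-1}(S_{j-1}\cup S_j)\bigr)\longleftarrow\Co\bigl(\mathcal S\times[0,\infty)\bigr)\ .
\]
The first is an isomorphism on the ideals, and the second is the identity on the quotients. By naturality,
\[
\delta(S_j,S_{j-1})=[q^*]\otimes\delta\bigl(\mathcal S,\mathcal S\times(0,\infty)\bigr)\otimes[\kappa_!]\ .
\]
Thom classes commute with pullback, so $\vartheta_j\otimes[q^*]=[\pmb\eta]\otimes\eta^*\vartheta_j$. Theorem \ref{main}~(iii) now gives
\begin{equation}\label{last}
\partial_j=[\pmb\eta]\otimes\eta^*\vartheta_j\otimes\delta\bigl(\mathcal S,\mathcal S\times(0,\infty)\bigr)\otimes[\kappa_!]\otimes\vartheta_{j-1}^{-1}\ .
\end{equation}

It remains to rearrange the second and third factors. Write $\mathcal S\times X=M\times\R$, where $M=(\eta^*V_j\otimes\C)\oplus R_j$ and $\R$ is spanned by $e_{EF}$. Denoting external products by $\boxtimes$, we have $\eta^*\vartheta_j=\vartheta_M\boxtimes1$, where $\vartheta_M$ is the Thom class of $M\to R_j$. Let $\beta$ be the Bott class of $(0,\infty)\times\R\cong\C$. Theorem \ref{main}~(iii) for the half-line says that $\mathbf y\otimes\beta$ is the class of the extension of $\Co(\R)$ by $\Co((0,\infty)\times\R)$ given by $[0,\infty)\times\R$. Hence the third factor in (\ref{last}) is $1_M\boxtimes(\mathbf y\otimes\beta)$. Since Thom classes are even and multiplicative,
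\[
(\vartheta_M\boxtimes1)\otimes\bigl(1_M\boxtimes(\mathbf y\otimes\beta)\bigr)=(1_{R_j}\boxtimes\mathbf y)\otimes(\vartheta_M\boxtimes\beta)=(1_{R_j}\boxtimes\mathbf y)\otimes\vartheta_N\ .
\]
Inserting this in (\ref{last}), we obtain $\partial_j=[\pmb\eta]\otimes(1_{R_j}\boxtimes\mathbf y)\otimes\tau_j=\pmb\eta^*[\mathbf y\otimes\tau_j]$.
\end{pf*}

\end{document}
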